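\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\free}{\mathbf{F}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[A short proof of the intermediate disorder exponents]{A short proof of the fluctuation exponents for the semi-discrete polymer in intermediate disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fluctuation bounds of Moreno Flores, Sepp\"al\"ainen and Valk\'o for the O'Connell--Yor polymer in the intermediate disorder regime. The free energy is treated without any estimate on the path. Convexity in the boundary parameter controls the two halves of the stationary partition function, and a product inequality carries this control over to the point-to-point model. The original polynomial tail bounds become exponential.
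\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}

A \emph{directed polymer} is a random path whose law is tilted by the energy it collects from a random environment. For a polymer of length $n$, one expects the free energy to fluctuate on a scale $n^\chi$ and the path on a scale $n^\zeta$. In $1+1$ dimensions and at a fixed inverse temperature $\beta$, the Kardar--Parisi--Zhang (KPZ) prediction is $\chi=1/3$ and $\zeta=2/3$. For the \emph{intermediate disorder regime} $\beta=\beta_0n^{-\alpha}$, Alberts, Khanin and Quastel \cite{AKQ} predicted
\begin{equation}\label{exponents}
\chi=\tfrac13(1-4\alpha),\qquad \zeta=\tfrac23(1-\alpha),\qquad 0\le\alpha\le\tfrac14 .
\end{equation}
Moreno Flores, Sepp\"al\"ainen and Valk\'o \cite{MSV} established these values for the stationary and point-to-point versions of the semi-discrete polymer of O'Connell and Yor \cite{OY}, with an upper bound only for the point-to-point path. This paper gives a simpler proof of their theorems. The one fact about the model that we import is its Burke property.

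The simplification comes from two steps, which we have not found in the literature. Write the stationary partition function with boundary parameter $\lambda$ as $Z^\lambda=U_\lambda+V_\lambda$, according to whether the path leaves the boundary after or before time $0$. Its mean free energy $f(\lambda)=\E\log Z^\lambda$ is explicit, and is close to a parabola near its minimum point $\theta$.
\begin{enumerate}
\item[(i)] The function $\log U_\lambda$ increases, $\log V_\lambda$ decreases, and the larger of the two stays close to $f$. So $\log U_\lambda$ follows $f$ to the right of $\theta$, and $\log V_\lambda$ follows it to the left. Since both are convex, \emph{both} are close to $f(\theta)$ near $\theta$. This is Lemma \ref{lem:halves}.
\item[(ii)] The point-to-point partition function $Z$ satisfies
\[
G'\,\frac{U_\theta\,\widetilde V_{\theta+h}}{U_\theta+V_\theta}\;\le\; Z\;\le\; G\,(U_\theta+V_\theta),
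\]
where $G$ and $G'$ are gamma variables and $\widetilde V_{\theta+h}$ has the law of $V_{\theta+h}$. The upper bound is familiar. The lower bound is Lemma \ref{lem:product}, and (i) controls every partition function in it.
\end{enumerate}

To place this argument, we group the closest earlier work by method.
\begin{enumerate}
\item[(a)] \emph{Coupling and exit points.} This method goes back to \cite{CG,BCS} and was applied to the present model in \cite{SV,MSV}. In \cite{MSV}, a variance identity and a bootstrap localize the exit point, and a change of measure on the localized region gives the lower bound. The point-to-point model is then reached by truncating the exit point, comparing the free energy profile with Brownian motion on either side of the origin, and adding a random matrix estimate for the far tail. Our free energy proofs use none of these steps.
\item[(b)] \emph{Convexity.} Noack and Sosoe \cite{NS} combined convexity of $\log Z^\lambda$ with the variance identity to get a short proof of the stationary upper bound; see also \cite{LNS,GK}. For that single bound their argument is as brief as ours. We apply convexity to the two halves separately, which is what the point-to-point model requires.
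\item[(c)] \emph{The identity of Rains} \cite{R}. Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS1,EJS2} gave it a probabilistic proof and derived right tail and exit point bounds from it. It was carried over to the semi-discrete polymer in \cite{LNS,LS1,LS2}, and it is our starting point too. The point-to-point left tail bounds obtained from it in \cite{LS2} and, for last-passage percolation, in \cite{EGO} still rest on exit point estimates. The first such bound in \cite{LS2} follows the scheme of \cite[Lemma 2.8]{MSV} described in (a).
\end{enumerate}
At fixed temperature much finer results are known, such as the Tracy--Widom limit \cite{BCF} and tails of optimal order \cite{LS2}. We do not pursue those. Our proofs of the path bounds adapt known arguments, credited where they occur, and are included so that all the polymer theorems of \cite{MSV} are covered.

\medskip
\noindent\textsc{Organization of the paper.} The rest of this section states the results. Section \ref{sec:proofs} proves them for the polymer; a reader interested only in the free energy can skip Section \ref{sec:statpath}. Section \ref{sec:kpzproof} treats the KPZ limit, and Section \ref{sec:gamma} lists the facts we use about the gamma function.

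\medskip
\noindent\textsc{Notation and conventions.} Probability and expectation for the environment are $\P$ and $\E$. We write $\Psi_0=\Gamma'/\Gamma$ and $\Psi_{k+1}=\Psi_k'$. The Gamma$(\lambda)$ law has density $x^{\lambda-1}e^{-x}/\Gamma(\lambda)$ on $(0,\infty)$. A real number used as a level index stands for its integer part. Positive constants $c,C$ may change from line to line, and $a\asymp a'$ means $ca\le a'\le Ca$. The letters $\chi$ and $\zeta$ denote the numbers in \eqref{exponents}. Numbered results of \cite{MSV} refer to the arXiv version of December 2013.

\subsection{The semi-discrete polymer}

\subsubsection{The point-to-point model}
Let $B_0,B_1,\dots$ be independent two-sided standard Brownian motions that vanish at $0$. For $1\le k\le n$ and $s<t$ put
\begin{equation}\label{defZ}
Z_{k,n}(s,t;\beta)=\int\limits_{s=s_{k-1}<s_k<\dots<s_n=t}\exp\Big[\beta\sum_{i=k}^n\big(B_i(s_i)-B_i(s_{i-1})\big)\Big]\,ds_k\cdots ds_{n-1},
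\end{equation}
and set this equal to $0$ if $s\ge t$. The point-to-point partition function is $Z_{n,t}(\beta)=Z_{1,n}(0,t;\beta)$. Its normalized integrand is the quenched law $Q_{n,t,\beta}$ of the times $0=\sigma_0<\sigma_1<\dots<\sigma_n=t$, and $P_{n,t,\beta}=\E Q_{n,t,\beta}$ is the averaged law. We center with
\[
\free(\beta)=\min_{\lambda>0}\{\lambda\beta^2-\Psi_0(\lambda)\}-2\log\beta,
\]
the free energy density found in \cite{MO}. In all the theorems, $\beta_0>0$ is fixed and $\beta=\beta_0n^{-\alpha}$.

\begin{theorem}\label{thm:free}
Let $\alpha\in[0,1/4)$. There are $c,C,\tau_0>0$, depending only on $(\alpha,\beta_0)$, such that for $\tau\ge\tau_0$, $n\ge1$ and $b>0$,
\begin{equation}\label{free-tail}
\P\big\{|\log Z_{\tau n,\tau n}(\beta)-\tau n\free(\beta)|\ge b\,\tau^{1/3}n^\chi\big\}\le Ce^{-cb}
\end{equation}
and
\begin{equation}\label{free-moment}
c\,\tau^{1/3}n^\chi\le\E|\log Z_{\tau n,\tau n}(\beta)-\tau n\free(\beta)|\le C\tau^{1/3}n^\chi .
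\end{equation}
\end{theorem}

\begin{theorem}\label{thm:path}
Let $\alpha\in[0,1/4]$. There are $c,C>0$, depending only on $\beta_0$, such that for $\tau\ge1$, $n\ge1$, $0<\gamma<1$ and $b>0$,
\[
P_{\tau n,\tau n,\beta}\big\{|\sigma_{\gamma\tau n}-\gamma\tau n|\ge b\,\tau^{2/3}n^\zeta\big\}\le Ce^{-cb}.
\]
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{MSV}, where $\alpha<1/4$ and the tails are $Cb^{-3/2}$ and $Cb^{-3}$.

\subsubsection{The stationary model}
For $\theta>0$ define
\begin{equation}\label{defstat}
Z^{\theta,\beta}_{n,t}=\int_{-\infty}^te^{\beta B_0(s)+\beta\theta s}\,Z_{1,n}(s,t;\beta)\,ds .
\end{equation}
(Our $B_0$ is $-B$ in \cite{MSV}.) The normalized integrand now gives a quenched law $Q^{\theta,\beta}_{n,t}$ of $\sigma_0<\dots<\sigma_n=t$ in which the \emph{exit point} $\sigma_0=s$ is random. The averaged probability and expectation are $P^{\theta,\beta}_{n,t}$ and $E^{\theta,\beta}_{n,t}$.

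\begin{theorem}\label{thm:var}
Let $\alpha\in[0,1/4]$ and $\theta=\beta\Psi_1^{-1}(\beta^2)$. There are $c,C,\tau_0>0$, depending only on $\beta_0$, such that for $\tau\ge\tau_0$, $n\ge1$ and $b>0$,
\[
c\,\tau^{2/3}n^{2\chi}\le\Var\big(\log Z^{\theta,\beta}_{\tau n,\tau n}\big)\le C\tau^{2/3}n^{2\chi}
\]
and
\[
\P\big\{|\log Z^{\theta,\beta}_{\tau n,\tau n}-\E\log Z^{\theta,\beta}_{\tau n,\tau n}|\ge b\,\tau^{1/3}n^\chi\big\}\le Ce^{-cb}.
\]
\end{theorem}

\begin{theorem}\label{thm:statpath}
Let $\alpha$ and $\theta$ be as in Theorem \ref{thm:var} and fix $\delta>0$. There are $c,C>0$, depending only on $(\beta_0,\delta)$, such that the following holds for $n\ge1$, $0<\gamma<1$ and $b>0$. If
\begin{equation}\label{range}
\tau n\ge1\quad\text{and}\quad\tau n^{1-4\alpha}\ge\delta,
\end{equation}
then
\begin{equation}\label{sp-tail}
P^{\theta,\beta}_{\tau n,\tau n}\big\{|\sigma_{\gamma\tau n}-\gamma\tau n|\ge b\,\tau^{2/3}n^\zeta\big\}\le Ce^{-cb}.
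\end{equation}
If \eqref{range} holds with $(1-\gamma)\tau$ in place of $\tau$, then
\begin{equation}\label{sp-moment}
c\,((1-\gamma)\tau)^{2/3}n^\zeta\le E^{\theta,\beta}_{\tau n,\tau n}|\sigma_{\gamma\tau n}-\gamma\tau n|\le C((1-\gamma)\tau)^{2/3}n^\zeta .
\end{equation}
\end{theorem}

\begin{remark}
The statement of \cite[Theorem 1.4]{MSV} omits the second condition in \eqref{range} and the factor $1-\gamma$. Both enter its proof, the former as a hypothesis of \cite[Lemma 2.2]{MSV}, and both are needed. If $\alpha>0$ and $n\to\infty$ with $\tau n$ fixed, the jump times converge to those of a Poisson process while $\tau^{2/3}n^\zeta\to0$, so \eqref{sp-tail} fails. The upper bound in \eqref{sp-moment} shows that the lower bound must depend on $\gamma$.
\end{remark}

\subsection{The KPZ equation}
At $\alpha=1/4$ the bounds of Theorem \ref{thm:var} do not depend on $n$, so they pass to limits.

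\begin{corollary}\label{cor:kpz}
Let $\alpha=1/4$ and $\theta=\beta\Psi_1^{-1}(\beta^2)$. Let $Z_n^\varphi(\tau)$ be $Z^{\theta,\beta}_{\tau n,\tau n}$ with a factor $e^{\varphi_n(s)}$ inserted in \eqref{defstat}, where $|\varphi_n|\le K$. Suppose that $\log Z_n^\varphi(\tau)-a_n$ converges in law to $H$ for some constants $a_n$. If $\tau\ge\tau_0(\beta_0,K)$, then $c\tau^{2/3}\le\Var H\le C\tau^{2/3}$, with $c,C$ depending only on $\beta_0$.
\end{corollary}

The convergence theorem quoted in \cite[Theorem 1.5]{MSV} identifies the Cole--Hopf solution of the KPZ equation, started from a Brownian motion plus a bounded function, as such a limit. With that same input, the corollary gives \cite[Theorem 1.6]{MSV}, whose equilibrium case is due to \cite{BQS}.

\section{Proofs for the polymer}\label{sec:proofs}

We work at $\beta=1$ and omit $\beta$ from the notation, except when deducing the theorems of Section 1. The stationary model comes first.

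\subsection{Preliminaries}
Set $Z^\lambda_{0,t}=e^{B_0(t)+\lambda t}$. We use the following form of the Burke property, due to O'Connell and Yor \cite{OY}; see also \cite[Section 3.1]{SV}. For $\lambda>0$ and $n\ge1$:
\begin{enumerate}
\item[(B1)] For each $t\in\mathbb R$, the ratio $Z^\lambda_{0,t}/Z^\lambda_{n,t}$ has the law of a product of $n$ independent Gamma$(\lambda)$ variables.
\item[(B2)] The process $t\mapsto\log(Z^\lambda_{n,t}/Z^\lambda_{n,0})-\lambda t$ is a two-sided standard Brownian motion.
\end{enumerate}
Fix $n\ge1$ and $t>0$. By (B1),
\[
f(\lambda):=\E\log Z^\lambda_{n,t}=\lambda t-n\Psi_0(\lambda).
\]
Write $Z^\lambda_{n,t}=U_\lambda+V_\lambda$, where
\[
U_\lambda=\int_0^te^{B_0(s)+\lambda s}Z_{1,n}(s,t)\,ds,\qquad V_\lambda=\int_{-\infty}^0e^{B_0(s)+\lambda s}Z_{1,n}(s,t)\,ds .
\]
Then $U_\lambda$ increases in $\lambda$ and $V_\lambda$ decreases. Both are log-convex by H\"older's inequality. The next lemma is the identity of Rains for this model \cite{LNS}, proved as in \cite{EJS1}.

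\begin{lemma}\label{lem:rains}
For all $\lambda,\mu>0$,
\begin{equation}\label{rains}
\E\big[(U_\lambda+V_\mu)^{\mu-\lambda}\big]=\exp\int_\lambda^\mu f(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\mu-\lambda$. Adding the drift $-p$ to $B_0$ on $[0,t]$ turns $Z^\mu_{n,t}$ into $U_\lambda+V_\mu$. By the Cameron--Martin formula and (B1), the left side of \eqref{rains} equals
\[
\E\big[(Z^\mu_{n,t})^p\,e^{-pB_0(t)-p^2t/2}\big]=e^{p\mu t-p^2t/2}\Big(\frac{\Gamma(\mu-p)}{\Gamma(\mu)}\Big)^n=e^{(\mu^2-\lambda^2)t/2}\Big(\frac{\Gamma(\lambda)}{\Gamma(\mu)}\Big)^n.\qedhere
\]
\end{proof}

We also need two standard pathwise inequalities. Restricting $Z^\lambda_{n,t}$ to paths with $\sigma_0<0<\sigma_1$ gives $Z^\lambda_{n,t}\ge Z^\lambda_{1,0}Z_{n,t}$. By (B1), this says
\begin{equation}\label{above}
Z_{n,t}\le G\,Z^\lambda_{n,t},\qquad G\sim\text{Gamma}(\lambda).
\end{equation}
The second is the path-crossing inequality (compare \cite[Lemma 3.8]{SV}):
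\begin{equation}\label{cross}
Z_{1,n}(s,v')\,Z_{1,n}(s',v)\le Z_{1,n}(s,v)\,Z_{1,n}(s',v')\qquad\text{for }s\le s',\ v\le v'.
\end{equation}
For a single level, equality holds if $s'<v$, and otherwise the left side vanishes. So each kernel $Z_{k,k}$ has nonnegative $2\times2$ minors. The Cauchy--Binet formula preserves this property under composition of kernels, and $Z_{1,n}$ is the composition of $Z_{1,1},\dots,Z_{n,n}$. This proves \eqref{cross}.

\subsection{Characteristic direction and rescaling}\label{sec:scaling}
Fix $\theta_0\in(0,1]$. The estimates below concern triples $(n,t,\theta)$ with
\begin{equation}\label{H}
t=n\Psi_1(\theta),\qquad\theta_0\le\theta\le\theta_0^{-1}\sqrt n,
\end{equation}
and their constants depend only on $\theta_0$. For such a triple set
\[
\ell=n^{1/3}\theta^{-2/3},\qquad X=\log Z^\theta_{n,t}-f(\theta),\qquad Y=\log Z_{n,t}-f(\theta).
\]
Then $\ell\ge\theta_0$ and $\E X=0$. Since $f''=-n\Psi_2$, the bounds \eqref{psi} give
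\begin{equation}\label{parabola}
f'(\theta)=0,\qquad\tfrac13\ell^3\le f''(\lambda)\le C\ell^3\quad\text{for }|\lambda-\theta|\le\theta/2 .
\end{equation}

To return to the parameters of Section 1, put
\[
\tilde n=\lfloor\tau n\rfloor,\qquad\tilde t=\beta^2\tau n,\qquad\tilde\theta=\Psi_1^{-1}(\beta^2),\qquad\hat\theta=\Psi_1^{-1}(\tilde t/\tilde n).
\]
Brownian scaling multiplies all jump times by $\beta^2$ and gives
\begin{equation}\label{scaling}
Z_{\tau n,\tau n}(\beta)\eqd\beta^{-2(\tilde n-1)}Z_{\tilde n,\tilde t}\,,\qquad Z^{\beta\tilde\theta,\beta}_{\tau n,\tau n}\eqd\beta^{-2\tilde n}Z^{\tilde\theta}_{\tilde n,\tilde t}\,.
\end{equation}
Assume \eqref{range}, which holds with $\delta=1$ whenever $\tau\ge1$. Then $\beta^2\le\tilde t/\tilde n\le2\beta^2$, so $\tilde\theta\asymp\hat\theta\asymp\beta^{-2}$ by \eqref{psiinv}. Hence the triples $(\tilde n,\tilde n\beta^2,\tilde\theta)$ and $(\tilde n,\tilde t,\hat\theta)$ satisfy \eqref{H} for some $\theta_0=\theta_0(\beta_0,\delta)$, and for either of them
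\begin{equation}\label{scales}
\ell\asymp\tau^{1/3}n^\chi,\qquad\beta^{-2}\ell^2\asymp\tau^{2/3}n^\zeta .
\end{equation}
The two triples coincide when $\tau n$ is an integer.

\subsection{The upper bound for the stationary model}
The following lemma is step (i) of the introduction.

\begin{lemma}\label{lem:halves}
Assume \eqref{H}. Let $1\le x\le n/576$ and $h=3\sqrt{x/\ell^3}$, so that $hx=3(x/\ell)^{3/2}$. With probability at least $1-16e^{-hx}$,
\[
|\log U_\lambda-f(\theta)|\le Cx\quad\text{and}\quad|\log V_\lambda-f(\theta)|\le Cx\qquad\text{for }\lambda\in\{\theta-h,\theta,\theta+h\}.
\]
\end{lemma}

\begin{proof}
The upper limit on $x$ means that $4h\le\theta/2$. For integers $|k|\le4$ put
\[
u_k=e^{-f(\theta)}U_{\theta+kh},\qquad v_k=e^{-f(\theta)}V_{\theta+kh}.
\]
For $-4\le k\le3$ let $m_k$ be the average of $f-f(\theta)$ over $[\theta+kh,\theta+(k+1)h]$. Since $\ell^3h^2=9x$, \eqref{parabola} gives $0\le m_k\le Cx$ and
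\[
m_1-m_0=\frac1h\int_0^h\!\!\int_0^hf'(\theta+y+z)\,dy\,dz\ge\tfrac13\ell^3h^2=3x .
\]
In the same way $m_{-2}-m_{-1}\ge3x$.

Identity \eqref{rains} reads $\E(u_k+v_{k+1})^h=e^{hm_k}$ and $\E(u_{k+1}+v_k)^{-h}=e^{-hm_k}$. By Markov's inequality, with probability at least $1-16e^{-hx}$,
\begin{equation}\label{good}
u_k+v_{k+1}\le e^{m_k+x}\quad\text{and}\quad u_{k+1}+v_k\ge e^{m_k-x}\qquad\text{for }-4\le k\le3 .
\end{equation}
The rest is deterministic. Let $M=x+\max_km_k\le Cx$. The first inequality in \eqref{good} gives $u_k,v_k\le e^M$ for $|k|\le3$. The two inequalities together give
\begin{align*}
u_2&\ge e^{m_1-x}-v_1\ge e^{m_1-x}-e^{m_0+x}\ge e^{2x}-e^x\ge1,\\
v_{-2}&\ge e^{m_{-2}-x}-u_{-1}\ge e^{m_{-2}-x}-e^{m_{-1}+x}\ge1 .
\end{align*}
Thus $\log u_3-\log u_2\le M$. The sequence $\log u_k$ is convex, so its earlier increments are also at most $M$. Hence $\log u_k\ge\log u_2-3M\ge-3M$ for $|k|\le1$. Starting from $v_{-3}$ and $v_{-2}$ gives the same bound for $\log v_k$.
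\end{proof}

Larger deviations need no use of \eqref{rains}. In Section \ref{sec:far}, Jensen's inequality will give
\begin{equation}\label{far}
\P\{\min(X,Y)<-Cx\}\le2e^{-cx}\qquad\text{for }x\ge n/576 .
\end{equation}

\begin{proposition}\label{prop:upper}
Under \eqref{H}, $\P\{|X|\ge b\ell\}\le Ce^{-cb}$ for all $b>0$.
\end{proposition}

\begin{proof}
For the right tail we use monotonicity, as in \cite{EJS1}. If $0<h\le\theta_0/2$, then
\[
(Z^\theta_{n,t})^h\le U_\theta^h+V_\theta^h\le(U_\theta+V_{\theta+h})^h+(U_{\theta-h}+V_\theta)^h .
\]
So $\E e^{hX}\le2e^{C\ell^3h^3}$ by \eqref{rains} and \eqref{parabola}. In particular
\begin{equation}\label{mgf}
\E e^{2h_0X}\le C\qquad\text{for }h_0=\theta_0^2/(4\ell),
\end{equation}
and Markov's inequality bounds the right tail.

For the left tail let $x\ge\max(1,\ell)$. Apply Lemma \ref{lem:halves} and $Z^\theta_{n,t}\ge U_\theta$ if $x\le n/576$, and apply \eqref{far} otherwise. In both cases $\P\{X<-Cx\}\le Ce^{-cx/\ell}$. Because $\max(1,\ell)\le\ell/\theta_0$, this covers all $b$ above a constant. Enlarging $C$ covers the rest.
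\end{proof}

\subsection{The lower bound for the stationary model}
Identity \eqref{rains} also bounds fluctuations from below; see \cite{EJS1,LS1} for lower bounds on the right tail. We only need a first moment.

\begin{proposition}\label{prop:lower}
Under \eqref{H}, $\E X^-=\E X^+\ge c\ell$.
\end{proposition}

\begin{proof}
Since $Z^\theta_{n,t}\ge U_{\theta-h_0}+V_\theta$, \eqref{rains} and \eqref{parabola} give $\E e^{h_0X}\ge e^{\ell^3h_0^3/18}\ge1+c$. For $y\ge0$ we have $e^y-1\le e^y\min(1,y)\le e^y\sqrt y$. By the Cauchy--Schwarz inequality and \eqref{mgf},
\[
c\le\E\big[e^{h_0X}-1\big]\le\E\big[e^{h_0X}\sqrt{h_0X^+}\,\big]\le C\sqrt{h_0\,\E X^+}.
\]
Hence $\E X^+\ge c\ell$, and $\E X^-=\E X^+$ because $X$ is centered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Take the triple $(\tilde n,\tilde n\beta^2,\tilde\theta)$. By \eqref{scaling} and (B2), the centered free energy has the law of $X+\xi$, where $\xi$ is centered Gaussian with variance $\tilde t-\tilde n\beta^2\le\beta_0^2$. Propositions \ref{prop:upper} and \ref{prop:lower} give $\|X\|_2\asymp\ell$. The triangle inequality and \eqref{scales} now give the variance bounds once $\tau_0$ is large. The tail bound follows from Proposition \ref{prop:upper} and a union bound.
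\end{proof}

\subsection{The path in the stationary model}\label{sec:statpath}
For $0\le k<n$, the density of $\sigma_k$ under $Q^\lambda_{n,t}$ is proportional to
\[
s\mapsto(Z^\lambda_{k,s}/Z^\lambda_{k,t})\,Z_{k+1,n}(s,t).
\]
The two factors are independent, and (B2) gives the law of the first. Therefore, as observed in \cite{SV},
\begin{equation}\label{shift}
\text{the law of $t-\sigma_k$ under $P^\lambda_{n,t}$ depends only on $n-k$ and $\lambda$.}
\end{equation}
The next proof is the exit point argument of \cite{EJS2,LS2}, with constants uniform in $\theta$.

\begin{lemma}\label{lem:exit}
Assume \eqref{H}, and let $\lambda>0$ satisfy $\Psi_1(\lambda)\le2\Psi_1(\theta)$. For $0\le k\le n$ and $r>0$,
\[
P^\lambda_{n,t}\big\{|\sigma_k-t+(n-k)\Psi_1(\lambda)|>r\big\}\le Ce^{-cr/\ell^2}.
\]
\end{lemma}

\begin{proof}
We may take $k<n$. By \eqref{psi}, $\lambda\ge c\theta$. So $n|\Psi_2|\le C\ell^3$ on $[\lambda/2,\infty)$, and we can fix $h=c/\ell$ with $h\le\min(1,\lambda/4)$.

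By \eqref{shift}, the right tail is the averaged probability of $\sigma_0>0$ in the system with $n-k$ levels and terminal time $(n-k)\Psi_1(\lambda)-r$. It vanishes unless this time is positive. Let $U,V,f$ refer to that system, so that $f'(\lambda)=-r$. The quenched probability is
\[
q=\frac{U_\lambda}{U_\lambda+V_\lambda}\le\frac{U_{\lambda+h}}{U_{\lambda+h}+V_\lambda}\le\frac{U_{\lambda+h}+V_{\lambda+2h}}{U_{\lambda+h}+V_\lambda}.
\]
From $q\le q^{h/2}$, the Cauchy--Schwarz inequality and \eqref{rains},
\[
(\E q)^2\le\exp\Big(\int_{\lambda+h}^{\lambda+2h}f-\int_\lambda^{\lambda+h}f\Big)\le e^{h^2f'(\lambda+2h)}\le e^{-h^2r+C\ell^3h^3}\le Ce^{-h^2r}.
\]
For the left tail use the terminal time $(n-k)\Psi_1(\lambda)+r$, so that $f'(\lambda)=r$. The quenched probability $q$ of $\sigma_0<0$ is at most $(U_{\lambda-2h}+V_{\lambda-h})/(U_\lambda+V_{\lambda-h})$. The same steps give $(\E q)^2\le e^{-h^2f'(\lambda-2h)}\le Ce^{-h^2r}$.
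\end{proof}

For the lower bound we need one inequality from the variance identity of \cite{SV}. It is noted in \cite{EJS2} that such identities are contained in that of Rains.

\begin{lemma}\label{lem:exitlower}
Under \eqref{H}, $E^\theta_{n,t}\sigma_0=0$ and $E^\theta_{n,t}|\sigma_0|\asymp\ell^2$.
\end{lemma}

\begin{proof}
The derivative of $\lambda\mapsto\log Z^\lambda_{n,t}$ is the quenched mean of $\sigma_0$. Convexity lets us differentiate under $\E$, so $E^\theta_{n,t}\sigma_0=f'(\theta)=0$.

Let $A$ be the mean of $|\sigma_0|$ under $Q^\theta_{n,t}$. Lemma \ref{lem:exit} gives $\E A\le C\ell^2$. By Jensen's inequality, $U_{\theta-h}+V_{\theta+h}\ge Z^\theta_{n,t}e^{-hA}$. So by \eqref{rains}, the variable $\eta=2h(X-hA)$ satisfies $\E e^\eta\le1+O(h^3)$ as $h\downarrow0$. Consequently
\[
\E[e^\eta-1-\eta]\le2h^2\,\E A+O(h^3).
\]
The integrand is nonnegative. Divide by $2h^2$ and apply Fatou's lemma to get $\E X^2\le\E A$. Proposition \ref{prop:lower} gives $\E X^2\ge c\ell^2$.
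\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:statpath}]
Let $k=\lfloor\gamma\tau n\rfloor$. After scaling, the variable to be estimated is $\beta^{-2}(\sigma_k-\gamma\tilde t\,)$ under $P^{\tilde\theta}_{\tilde n,\tilde t}$. Write
\[
\sigma_k-\gamma\tilde t=S+a,\qquad S=\sigma_k-\tilde t+(\tilde n-k)\beta^2,
\]
where the constant $a$ comes from rounding and $|a|\le\beta^2$. By \eqref{shift}, the law of $S$ does not depend on the terminal time. So Lemma \ref{lem:exit} for $(\tilde n,\tilde n\beta^2,\tilde\theta)$ with $\lambda=\tilde\theta$, together with \eqref{scales}, proves \eqref{sp-tail}.

Under the hypothesis of \eqref{sp-moment}, $\tilde n-k\asymp(1-\gamma)\tau n$. The triple $(\tilde n-k,(\tilde n-k)\beta^2,\tilde\theta)$ then satisfies \eqref{H}, and \eqref{scales} holds for it with $(1-\gamma)\tau$ in place of $\tau$. Its exit point has the law of $S$, so Lemma \ref{lem:exitlower} applies to $S$. Since $S$ is centered, $|a|\le E|S+a|$, and therefore $\frac12E|S|\le E|S+a|\le E|S|+\beta_0^2$. This gives \eqref{sp-moment}.
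\end{proof}

\subsection{The point-to-point model}
We come to step (ii). The idea is to integrate the crossing inequality against a Brownian boundary at each end of the path. No independence among the factors below is claimed or needed.

\begin{lemma}\label{lem:product}
Let $n\ge1$ and $t,\theta,h>0$. On an extension of the probability space there are variables $\widetilde V\eqd V_{\theta+h}$ and $G'\sim\textup{Gamma}(h)$ such that
\begin{equation}\label{product}
Z_{n,t}\ge G'\,\frac{U_\theta\,\widetilde V}{U_\theta+V_\theta}.
\end{equation}
\end{lemma}

\begin{proof}
For $s,r>0$, \eqref{cross} gives
\[
Z_{n,t}\,Z_{1,n}(s,t+r)\ge Z_{1,n}(s,t)\,Z_{n,t+r}.
\]
Multiply by $e^{B_0(s)+\theta s}$, integrate over $0<s<t$, and enlarge the range of integration on the left:
\[
Z_{n,t}\,Z^\theta_{n,t+r}\ge U_\theta\,Z_{n,t+r}.
\]
Let $W$ be a standard Brownian motion independent of the environment. Multiply by $e^{W(r)-(\theta+h)r}$ and integrate over $r>0$. The result is $Z_{n,t}\,Z^\theta_{n,t}\,I\ge U_\theta\widetilde V$, where
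\[
I=\int_0^\infty e^{W(r)-(\theta+h)r}\,\frac{Z^\theta_{n,t+r}}{Z^\theta_{n,t}}\,dr,\qquad\widetilde V=\int_0^\infty e^{W(r)-(\theta+h)r}Z_{n,t+r}\,dr .
\]
Replacing $B_i(s)$ by $B_{n+1-i}(t)-B_{n+1-i}(t-s)$ for $1\le i\le n$ preserves the law of the environment and turns $Z_{n,t+r}$ into $Z_{1,n}(-r,t)$. Hence $\widetilde V\eqd V_{\theta+h}$. By (B2), $I=\int_0^\infty e^{W(r)+W'(r)-hr}dr$ for a standard Brownian motion $W'$ independent of $W$. So $I\eqd Z^h_{1,0}$, and $G'=1/I$ is Gamma$(h)$ by (B1). (This case of (B1) is Dufresne's identity.)
\end{proof}

\begin{proposition}\label{prop:ptp}
Under \eqref{H}, for all $b>0$,
\[
\P\{|Y|\ge b\ell+\log(1+\theta)\}\le Ce^{-cb}\qquad\text{and}\qquad\E|Y|\ge c\ell-\log(1+\theta).
\]
\end{proposition}

\begin{proof}
Take $x$ and $h$ as in Lemma \ref{lem:halves}. That lemma controls $U_\theta$ and $V_\theta$, and also $\widetilde V$ by equality in law. By \eqref{gamma}, $\P\{G'<e^{-x}\}\le2e^{-hx}$. So \eqref{product} and a union bound give
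\[
\P\{Y<-Cx\}\le34e^{-hx}=34e^{-3(x/\ell)^{3/2}}\qquad\text{for }1\le x\le n/576 .
\]
With \eqref{far}, this yields $\P\{Y\le-b\ell\}\le Ce^{-cb}$ exactly as in Proposition \ref{prop:upper}.

By \eqref{above}, $Y\le X+\log G$ with $\E G=\theta$. The right tail follows from Proposition \ref{prop:upper} and $\P\{G\ge\theta e^{b\ell/2}\}\le e^{-b\theta_0/2}$. The same inequality gives
\[
\E|Y|\ge\E Y^-\ge\E X^--\E\log(1+G)\ge c\ell-\log(1+\theta),
\]
by Proposition \ref{prop:lower} and Jensen's inequality. This last step is a version of an argument that \cite{MSV} credits to M.~Damron.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $Y$ and $f$ belong to the triple $(\tilde n,\tilde t,\hat\theta)$. The minimum defining $\free(\beta)$ is attained at $\tilde\theta$. So by \eqref{scaling}, $\log Z_{\tau n,\tau n}(\beta)-\tau n\free(\beta)\eqd Y+R$, where
\[
R=f(\hat\theta)-f(\tilde\theta)+(\tau n-\tilde n)\big(\Psi_0(\tilde\theta)+2\log\beta\big)+2\log\beta .
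\]
The convex function $f$ has its minimum at $\hat\theta\le\tilde\theta$, whence
\[
0\le f(\tilde\theta)-f(\hat\theta)\le\tilde\theta f'(\tilde\theta)\le\tilde\theta\beta^2\le C.
\]
Using \eqref{psi}, \eqref{scales} and $\chi>0$, we obtain
\[
|R|+\log(1+\hat\theta)\le C(1+\log n)\le Cn^\chi\le C\tau^{-1/3}\ell .
\]
Proposition \ref{prop:ptp} now gives \eqref{free-tail}, and for large $\tau_0$ the lower bound in \eqref{free-moment}. The upper bound follows by integrating \eqref{free-tail}.
\end{proof}

For the path we use the ordering of polymers by their starting points, a standard device of the coupling method.

\begin{proof}[Proof of Theorem \ref{thm:path}]
We first show that under \eqref{H},
\begin{equation}\label{ptp-path}
P_{n,t}\{|\sigma_k-kt/n|>r\}\le Ce^{-cr/\ell^2}\qquad\text{for }0\le k\le n,\ r>0 .
\end{equation}
We may assume $0<k<n$ and $r<t$. Under $Q^\lambda_{n,t}$ and given $\sigma_0=s$, the density of $\sigma_k$ is proportional to $v\mapsto Z_{1,k}(s,v)Z_{k+1,n}(v,t)$. At $s=0$ this is its law under $Q_{n,t}$. By \eqref{cross}, these laws increase with $s$ in the likelihood ratio order, hence stochastically. Thus $Q^\lambda_{n,t}\{\sigma_k>y\}\ge Q_{n,t}\{\sigma_k>y\}\,Q^\lambda_{n,t}\{\sigma_0>0\}$, and likewise on the other side. It follows that
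\begin{align*}
P_{n,t}\{\sigma_k>y\}&\le P^\lambda_{n,t}\{\sigma_k>y\}+P^\lambda_{n,t}\{\sigma_0<0\},\\
P_{n,t}\{\sigma_k<y\}&\le P^\lambda_{n,t}\{\sigma_k<y\}+P^\lambda_{n,t}\{\sigma_0>0\}.
\end{align*}
Take $y=kt/n\pm r$ and define $\lambda$ by $n\Psi_1(\lambda)=t\mp r/2$, with the upper signs in the first line. Lemma \ref{lem:exit} applies and centers $\sigma_j$ at $jt/n\pm(1-j/n)r/2$. Each event on the right requires a deviation of more than $r/2$ from this center. This proves \eqref{ptp-path}.

Now apply \eqref{ptp-path} to $(\tilde n,\tilde t,\hat\theta)$ with $k=\lfloor\gamma\tau n\rfloor$. Since $|k\tilde t/\tilde n-\gamma\tilde t\,|\le2\beta^2\le C\ell^2$, the theorem follows from \eqref{scales}.
\end{proof}

\subsection{The far tail}\label{sec:far}
It remains to prove \eqref{far}.

\begin{proof}[Proof of \eqref{far}]
The simplex in the definition of $Z_{n,t}$ has volume
\[
t^{n-1}/(n-1)!\ge(t/n)^{n-1}\ge\theta^{1-n}.
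\]
Let $\xi$ be the average over this simplex of the exponent in \eqref{defZ}. It is a centered Gaussian variable with variance at most $t\le Cn$. By \eqref{psi}, $f(\theta)\le Cn-n\log\theta$. Jensen's inequality and then \eqref{above} give
\[
Y\ge\xi-Cn+\log\theta,\qquad X\ge Y-\log G\ge\xi-Cn-\log(G/\theta).
\]
For $x\ge n/576$ we have $\P\{\xi<-x\}\le e^{-x^2/(2t)}\le e^{-cx}$ and $\P\{G>\theta e^x\}\le e^{-x}$. Outside these two events both lower bounds are at least $-Cx$, because $\theta\ge\theta_0$.
\end{proof}

\section{Proof for the KPZ equation}\label{sec:kpzproof}

\begin{proof}[Proof of Corollary \ref{cor:kpz}]
Put $H_n=\log Z_n^\varphi(\tau)-a_n$. Inserting $e^{\varphi_n}$ changes the free energy by at most $K$. By Theorem \ref{thm:var} with $\chi=0$, the standard deviation of $H_n$ lies between $c\tau^{1/3}-K$ and $C\tau^{1/3}+K$, and $H_n-\E H_n$ has exponential tails uniformly in $n$. Since $H_n$ converges in law, $\E H_n$ is then bounded. So $H_n^2$ is uniformly integrable and $\Var H_n\to\Var H$.
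\end{proof}

\section{Facts about gamma and polygamma functions}\label{sec:gamma}

For $x>0$ we use the classical bounds
\begin{equation}\label{psi}
\begin{gathered}
\log x-\frac1x\le\Psi_0(x)\le\log x,\\
\frac1x\le\Psi_1(x)\le\frac1x+\frac1{x^2},\qquad\frac1{x^2}\le-\Psi_2(x)\le\frac1{x^2}+\frac2{x^3}.
\end{gathered}
\end{equation}
The function $\Psi_1$ is a decreasing bijection of $(0,\infty)$. If $y=\Psi_1(x)$, then $1\le xy\le1+1/x\le1+y$, that is,
\begin{equation}\label{psiinv}
1/y\le\Psi_1^{-1}(y)\le1+1/y .
\end{equation}
A Gamma$(\lambda)$ variable $G$ has $\E\log G=\Psi_0(\lambda)$ and $\E G^p=\Gamma(\lambda+p)/\Gamma(\lambda)$ for $p>-\lambda$. Dropping the exponential factor from its density, and using $\Gamma\ge1/2$ on $(0,\infty)$, gives
\begin{equation}\label{gamma}
\P\{G<y\}\le\frac{y^\lambda}{\Gamma(1+\lambda)}\le2y^\lambda\qquad\text{for }y>0 .
\end{equation}

\end{document}
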